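\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}

\newcommand{\K}{{\bf K}}
\newcommand{\ls}{\operatorname{LS}({\bf K})}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gs}{\operatorname{gS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\res}{{\restriction}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
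\newcommand{\fH}{\mathfrak{H}}
\newcommand{\han}{\beth_{(2^\lambda)^+}}

\title[The first stability cardinal and second-order logic]{The first stability cardinal in AECs and the L\"owenheim number of second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C48. Secondary 03C45, 03C55, 03E55}
\keywords{Abstract elementary classes; stability; first stability cardinal; Hanf number; tameness; measurable cardinal}

\begin{document}

\begin{abstract}
Leung proved that the Hanf number for stability of abstract elementary classes (AECs) with L\"owenheim--Skolem number $\lambda$ is at least $\han$, and asked whether this is optimal. We show in ZFC that it is not. If there is no measurable cardinal above $\lambda$, the Hanf number is exactly the L\"owenheim number of second-order logic with a parameter $p\subseteq\mathcal P(\lambda)$. If $\mm$ is the first measurable cardinal above $\lambda$, the Hanf number is at least $(2^\mm)^+$, with equality when $\mm$ is strongly compact. The examples have the joint embedding property and no maximal model. They cannot be tame: for $\lambda$-tame AECs the Hanf number is exactly $\han$, with no amalgamation assumed.
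\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stable first-order theory $T$ is stable in $2^{|T|}$. For an AEC $\K$ with $\ls=\lambda$, Vasey \cite[Theorem 4.13]{vas} proved that if $\K$ is stable, $\lambda$-tame and has the amalgamation property, then its first stability cardinal is below $\han$. In the other direction, Leung \cite[Proposition 4.1]{leung} constructed stable $(<\aleph_0)$-tame AECs without amalgamation whose first stability cardinals are cofinal in $\han$. Let $\hs(\lambda)$, the \emph{Hanf number for stability}, be the least cardinal above the first stability cardinals of all stable AECs with L\"owenheim--Skolem number $\lambda$. Leung's examples give $\hs(\lambda)\geq\han$, and at the end of \cite[Section 6]{leung} he asked whether this bound is optimal. To our knowledge no better lower bound has appeared.

We show that the bound is never optimal, and we compute $\hs(\lambda)$ in two opposite set-theoretic situations (Theorem \ref{main}). Write $\ell(\lambda)$ for the L\"owenheim number of second-order logic with a parameter $p\subseteq\mathcal P(\lambda)$ (Definition \ref{descr}).
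\begin{itemize}
\item In ZFC, $\han<\hs(\lambda)\leq\ell(\lambda)$.
\item If there is no measurable cardinal above $\lambda$, then $\hs(\lambda)=\ell(\lambda)$.
\item If $\mm$ is the first measurable cardinal above $\lambda$, then $\hs(\lambda)\geq(2^\mm)^+$. Equality holds if $\mm$ is strongly compact.
\item Restricted to $\lambda$-tame AECs, the Hanf number is exactly $\han$.
\end{itemize}
For instance, let $\kappa$ be the first fixed point of the beth function, the first inaccessible cardinal or the first Ramsey cardinal. Then there is an AEC with countable L\"owenheim--Skolem number which is stable in $\mu$ if and only if $\mu^\kappa=\mu$. The examples work whether one counts the types realized inside a given model, as Vasey and Leung do, or all the types over a model. We do not settle Leung's other question, on classes with amalgamation. We also do not determine $\hs(\lambda)$ when the first measurable above $\lambda$ exists and is not strongly compact.

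Leung's examples are stable because their set-theoretic part has bounded size. By Morley's theorem, this method cannot go beyond $\han$. We allow arbitrarily large models of set theory instead, and arrange that Galois types forget their nonstandard parts. Without amalgamation, two Galois types are equal when they are joined by a finite zigzag of embeddings, and we use the steps of the zigzag to delete nonstandard elements. The standard part has bounded size, and below the first measurable cardinal it cannot be deleted.

That last point is the classical rigidity of complete structures, due to Rabin and Keisler (see \cite[Section 6.4]{ck}). The first measurable cardinal appears in a similar role in the work of Baldwin and Shelah on maximal models \cite{bs-ext} and of Boney and Souldatos on joint embedding \cite{bsou}. Shelah \cite{sh932} and Boney and Unger \cite{bu} turned failures of compactness into failures of tameness. The L\"owenheim number of second-order logic occurs as a different Hanf number in \cite{bs-sat}. Our upper bounds are adaptations of Shelah's stability theorem \cite[V.A]{sh300}, used as in \cite{vas,leung}, and of Boney's tameness theorem \cite{bon}. The new part is the construction in Sections \ref{coding} and \ref{lower}.

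Section \ref{prelim} fixes definitions and Section \ref{upper} proves the upper bounds. Section \ref{coding} builds an AEC whose Galois types count the connected components of a given graph of diagrams. Section \ref{lower} applies this to models of set theory and collects the results.

\section{Preliminaries}\label{prelim}

For background on AECs see \cite{bal}. Throughout, $\lambda$ is an infinite cardinal, and $\ls$ is at least the size of the vocabulary of $\K$. We write $AP$, $JEP$ and $NMM$ for amalgamation, joint embedding and no maximal model. $EC(T,\Gamma)$ is the class of models of $T$ that omit all types in $\Gamma$.

Consider triples $(\bar a,A,N)$ with $\bar a$ and $A$ contained in $N\in\K$. The \emph{Galois type} $\gtp(\bar a/A;N)$ is the class of this triple under the equivalence relation generated by
\[(\bar a,A,N)\sim(e(\bar a),A,N')\quad\text{for each $\K$-embedding $e:N\to N'$ fixing $A$.}\]
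A finite chain of such steps, taken in either direction, is a \emph{zigzag}. The set of types over $A$ of elements of $N$ is $\gs(A;N)$. For $M\in\K$ we let $\gs(M)=\bigcup_{N\geq M}\gs(M;N)$, and $\gs^{<\omega}(M)$ is the corresponding set for finite tuples. We use three standard observations, for $\sigma\geq\ls$.
\begin{itemize}
\item If a zigzag joins two triples whose models have size $\leq\sigma$, then some zigzag through models of size $\leq\sigma$ does.
\item There are at most $2^\sigma$ types over $\emptyset$ of length $<\sigma^+$.
\item $\gtp(a\bar b/\emptyset;N)=\gtp(a'\bar b/\emptyset;N)$ if and only if $a$ and $a'$ have the same type in $N$ over the range of $\bar b$. (Rename the models along the zigzag.)
\end{itemize}

\begin{definition}\label{stabdef}
Let $\mu\geq\ls$.
\begin{enumerate}
\item $\K$ is \emph{stable in $\mu$} if $|\gs(A;N)|\leq\mu$ whenever $A\subseteq N\in\K$ and $|A|\leq\mu$. It is \emph{stable} if it is stable in some such $\mu$, and the least one is its \emph{first stability cardinal}.
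\item $\K$ is \emph{globally stable in $\mu$} if $|\gs(M)|\leq\mu$ for all $M\in\K_{\leq\mu}$.
\item $\K$ is \emph{$(<\kappa)$-tame} if, whenever $M\leq N$ and $a,b\in N$ have different types over $M$, they have different types over some $A\subseteq M$ with $|A|<\kappa$. \emph{$\lambda$-tame} means $(<\lambda^+)$-tame.
\end{enumerate}
\end{definition}

Item (1) is the notion of \cite{vas,leung}, and $\hs(\lambda)$ refers to it. Paolini and Shelah \cite{ps} call this way of counting types almost stability. In (1) it suffices to consider $A=M\leq N$. Hence global stability in $\mu$ implies stability in $\mu$, and the two agree under $AP$.

\begin{definition}\label{descr}
An ordinal $\delta$ is \emph{$\lambda$-describable} if there are $p\subseteq\mathcal P(\lambda)$ and a first-order sentence $\varphi$ such that $\delta$ is the least limit ordinal above $\lambda$ with $(V_{\delta+1},\in,\lambda,p)\models\varphi$. Let $\ell(\lambda)$ be the supremum of the $\lambda$-describable ordinals. Let $\mm_\lambda$ be the first measurable cardinal above $\lambda$, or $\infty$ if there is none.
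\end{definition}

The sentence $\varphi$ can express any first- or second-order property of $V_\delta$. For $\lambda=\aleph_0$ and without the parameter $p$, the supremum is the usual L\"owenheim number of second-order logic (see \cite{vaa}); we use only the definition. The least beth fixed point above $\lambda$ is $\lambda$-describable. So are the least inaccessible, weakly compact and Ramsey cardinals above $\lambda$, when they exist. All of these are below $\mm_\lambda$. If $\mm_\lambda<\infty$, then $\mm_\lambda+\omega$ and $(2^{\mm_\lambda})^++\omega$ are also $\lambda$-describable.

\section{Upper bounds for the first stability cardinal}\label{upper}

\begin{proposition}\label{ubell}
Let $\ls=\lambda$. If $\mu$ is the first cardinal in which $\K$ is stable, or the first in which $\K$ is globally stable, then $\mu^+<\ell(\lambda)$.
\end{proposition}
\begin{proof}
We may take the vocabulary to be a subset of $\lambda$. By G\"odel pairing, a pair of structures with universes contained in $\lambda$ is coded by a subset of $\lambda$. Let $p\subseteq\mathcal P(\lambda)$ code the arities and the set of all such pairs $(M,N)$ with $M\leq N$. Then $p$ determines $\K_{\leq\lambda}$ and its ordering. For arbitrary structures, $M\leq N$ holds if and only if $N$ is the union of a $\leq$-directed family in $\K_{\leq\lambda}$ which has a directed subfamily with union $M$. Also $N\in\K$ if and only if $N\leq N$.

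A failure of either kind of stability in a cardinal $\theta$ is witnessed by $\theta^+$ triples over a common base of size $\leq\theta$, no two of which are joined by a zigzag. All models in these triples and zigzags may be taken to have universe contained in $\theta^+$. So all the objects involved, including the directed families, have rank below $\theta^++\omega$. Therefore one formula, with parameters $\lambda$ and $p$, correctly expresses the given kind of stability in $\theta$ in every $V_\delta$ with $\delta>\theta^+$ a limit ordinal.

The least limit $\delta>\lambda$ such that $V_\delta$ satisfies ``for some cardinal $\theta\geq\lambda$, $\theta^+$ exists and this formula holds of $\theta$'' is $\mu^++\omega$. Hence $\mu^++\omega$ is $\lambda$-describable.
\end{proof}

Better bounds need some tameness. The next fact combines Shelah's presentation theorem with Morley's method. See \cite[Claim 4.6]{sh394}, \cite[Appendix A]{bal} or the proof of \cite[Proposition 3.4]{leung}.

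\begin{fact}\label{morley}
Let $\sigma\geq\ls$. Suppose that for each $\chi<\beth_{(2^\sigma)^+}$ we have $N_\chi\in\K$ and tuples $\langle\bar d^\chi_i:i<\chi\rangle$ in $N_\chi$, all of one length $<\sigma^+$. Then for every linear order $O$ there are $N\in\K$ and tuples $\langle\bar d_i:i\in O\rangle$ in $N$ with the following property. For all $i<j$ in $O$ there are $\chi$ and $i'<j'<\chi$ such that $\gtp(\bar d_i\bar d_j/\emptyset;N)=\gtp(\bar d^\chi_{i'}\bar d^\chi_{j'}/\emptyset;N_\chi)$.
\end{fact}

For $A\subseteq N$ and $a,a'\in N$, write $a\equiv^\sigma_Aa'$ if $a$ and $a'$ have the same type in $N$ over every subset of $A$ of size $\leq\sigma$. The following lemma is Shelah's argument from \cite[V.A]{sh300}. We keep the first variable a single element, so that $AP$ is not needed to pass from $1$-types to longer types.

\begin{lemma}\label{count}
Let $\sigma\geq\ls$, and suppose that $\K$ is stable in some $\mu_0\geq\sigma$. Then there is $\chi<\beth_{(2^\sigma)^+}$ such that, whenever $\mu=\mu^\chi\geq2^{2^\chi}$, $A\subseteq N\in\K$ and $|A|\leq\mu$, the relation $\equiv^\sigma_A$ has at most $\mu$ classes in $N$.
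\end{lemma}
\begin{proof}
For $a\in N$ and $\bar b\in N^\sigma$ let $t(a,\bar b)=\gtp(a\bar b/\emptyset;N)$. A \emph{ladder} on a linear order $O$ is a family $\langle a_i,\bar b_i,\bar c_i:i\in O\rangle$ in some $N$ such that
\[t(a_i,\bar b_j)=t(a_i,\bar c_j)\iff i<j.\]
Suppose that there are ladders on all $\chi<\beth_{(2^\sigma)^+}$. By Fact \ref{morley} there is one on every infinite linear order. Choose $O$ of size $>\mu_0$ with a subset $O_0$ of size $\leq\mu_0$ that has a point strictly between any two points of $O$. If $i<j<i'$ with $j\in O_0$, then $a_i$ and $a_{i'}$ have different types over $\bar b_j\bar c_j$. This gives more than $\mu_0$ types over a set of size $\leq\mu_0$, a contradiction. So there is no ladder on some $\chi<\beth_{(2^\sigma)^+}$. Increasing $\chi$, we may assume that $\chi$ is infinite and $\chi^\sigma=\chi$.

Let $\mu$, $A$ and $N$ be as in the statement. If $|B|\leq\chi$, there are at most $2^\chi$ functions $t(a,\cdot)\res B^\sigma$. By closing off in $\chi^+$ steps we may therefore enlarge $A$, keeping $|A|\leq\mu$, so that
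\begin{itemize}
\item[$(*)$] for all $a\in N$ and $B\subseteq A$ with $|B|\leq\chi$, some $a'\in A$ satisfies $t(a',\cdot)\res B^\sigma=t(a,\cdot)\res B^\sigma$.
\end{itemize}
We claim that for every $a\in N$ there is $B\subseteq A$ with $|B|\leq\chi$ such that, for all $\bar b,\bar c\in A^\sigma$,
\[t(d,\bar b)=t(d,\bar c)\text{ for all }d\in B\quad\Longrightarrow\quad t(a,\bar b)=t(a,\bar c).\]
If not, we choose $\bar b_j,\bar c_j,a_j$ in $A$ by recursion on $j<\chi$. Let $\bar b_j,\bar c_j$ witness the failure for $B=\{a_i:i<j\}$. Then let $a_j$ be given by $(*)$ for $a$ and the set $\bigcup_{i\leq j}\bar b_i\bar c_i$. The result is a ladder on $\chi$, which is impossible.

There are at most $\mu^\chi=\mu$ sets $B$. For each of them, the left side of the implication defines an equivalence relation on $A^\sigma$ with at most $2^\chi$ classes. So there are at most $\mu\cdot2^{2^\chi}=\mu$ functions $t(a,\cdot)\res A^\sigma$. Two elements with the same function are $\equiv^\sigma_A$-equivalent.
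\end{proof}

\begin{corollary}\label{ubtame}
Let $\K$ be a stable AEC with $\ls=\lambda$.
\begin{enumerate}
\item If $\K$ is $\lambda$-tame, its first stability cardinal is below $\han$.
\item If $\kappa>\lambda$ is strongly compact, its first stability cardinal is at most $2^\kappa$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Lemma \ref{count} with $\sigma=\lambda$ and $\mu=2^{2^\chi}<\han$.

For (2), $\K$ is $(<\kappa)$-tame by \cite[Theorem 4.5]{bon}. We recall why $AP$ is not needed. Suppose that $a,b\in N\geq M$ have the same type over each $A\subseteq M$ of size $<\kappa$, and choose a zigzag for each $A$. Let $U$ be a fine $\kappa$-complete ultrafilter on the set of these $A$. On a set in $U$, the zigzags have the same length and the same pattern of directions. By \L o\'s' theorem for AECs \cite[Theorem 4.3]{bon}, their ultraproduct is a zigzag, and the diagonal map $N\to N^U$ is a $\K$-embedding. By fineness, this zigzag fixes the diagonal copy of $M$. So $a$ and $b$ have the same type over $M$.

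Now let $\mu=2^\kappa$. We may assume that $\K$ is stable in some $\mu_0\geq\kappa$, since otherwise we are done. Let $M\leq N$ with $\nr M\leq\mu$. For $\lambda\leq\sigma<\kappa$ we have $\beth_{(2^\sigma)^+}<\kappa$, so $\equiv^\sigma_M$ has at most $\mu$ classes in $N$ by Lemma \ref{count}. The intersection of these relations has at most $\mu^\kappa=\mu$ classes. By tameness it is equality of types over $M$.
\end{proof}

\section{Coding connected components by Galois types}\label{coding}

In this section $L$ is a vocabulary of size $\lambda$ with a constant $0$, $T$ is an $L$-theory with built-in Skolem functions, and $\Gamma$ is a set of types with $EC(T,\Gamma)\neq\emptyset$. The letter $X$ always denotes a nonempty set.

\begin{definition}
A \emph{formula over $X$} is a pair $(\psi,\bar x)$, where $\psi$ is an $L$-formula with a specified list of variables $v_0,\dots,v_{k-1}$, $k\geq1$, and $\bar x\in X^k$. Dummy variables are allowed.

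A \emph{labelling} of $X$ is a map $h:X\to\fB\in EC(T,\Gamma)$ which is injective on its \emph{support} $\{x:h(x)\neq0\}$. Its \emph{diagram} is the set $s=\{(\psi,\bar x):\fB\models\psi(h(\bar x))\}$. We write $\supp(s)$ for the support and $D(X)$ for the set of all diagrams.
\end{definition}

A diagram $s$ can be restricted to a nonempty subset $Y$, giving $s\res Y$. It has a \emph{zero extension} to any larger set, obtained by labelling the new points by $0$. For $y\in X$, let $s-y$ be obtained by changing the label of $y$ to $0$. These operations depend only on $s$.

Diagrams have finite character: a set $s$ of formulas over $X$ is a diagram if all its restrictions to finite nonempty sets are. Indeed, compactness gives a map $h$ from $X$ into a model of $T$ which makes exactly the formulas of $s$ true. The Skolem hull of $h[X]$ omits $\Gamma$, because the hull of each finite subset does.

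\begin{definition}
A \emph{system of moves} assigns to each $X$ a symmetric relation $R$ on $D(X)$, invariantly under bijections, such that:
\begin{enumerate}
\item[(R1)] $s\mathrel Rt$ if and only if $s\res Y\mathrel Rt\res Y$ for all finite nonempty $Y\subseteq X$;
\item[(R2)] $s\mathrel Rs$, and $s\mathrel R(s-y)$ for all $y\in X$;
\item[(R3)] if $s\mathrel Rt$, then their zero extensions to any larger set are $R$-related.
\end{enumerate}
Let $\nu(X)$ be the number of connected components of the graph $(D(X),R)$.
\end{definition}

\begin{proposition}\label{gadget}
For every system of moves there is an AEC $\K$ with $\ls=\lambda$, $JEP$ and $NMM$ such that for all $\mu\geq\lambda$:
\begin{enumerate}
\item if $\nu(X)\leq\mu$ whenever $|X|\leq\mu$, then $|\gs^{<\omega}(M)|\leq\mu$ for all $M\in\K_{\leq\mu}$;
\item if $\nu(X)>\mu$ for $|X|=\mu$, then $\K$ is not stable in $\mu$.
\end{enumerate}
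\end{proposition}

The proof follows Lemma \ref{isaec}. Informally, a model will have a set $X$ of points and a set of observers. Each observer holds one diagram, or two $R$-related diagrams, on $X$. A diagram is recorded by the \emph{absence} of certain elements, so an extension can discard one of the two diagrams by adding elements. Each point has $\omega$ slots in which its label may be stored. A finite tuple blocks only finitely many slots, and this will keep the number of types small.

\begin{definition}
An \emph{entry} over $X$ is a triple $(\psi,\bar x,\bar n)$, where $(\psi,\bar x)$ is a formula over $X$ and $\bar n$ is a tuple of natural numbers of the same length as $\bar x$. Let $E(X)$ be the set of entries.

A \emph{placement} on $X$ is a pair $u=(s,f)$ with $s\in D(X)$ and $f:X\to\omega$. Put
\[H(u)=\{(\psi,\bar x,f(\bar x)):(\psi,\bar x)\in s\}.\]
Placements $(s,f)$ and $(s',f')$ are \emph{adjacent} if $s\mathrel Rs'$ and $s,s'$ contain the same formulas over $\{x:f(x)=f'(x)\}$. A \emph{state} on $X$ is a set $H=H(u)\cup H(u')$ where $u,u'$ are adjacent and possibly equal. An \emph{end} of $H$ is a placement $w$ with $H(w)\subseteq H$.
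\end{definition}

Note that any two placements with the same diagram are adjacent. For $H\subseteq E(X)$ and nonempty $Y\subseteq X$, write $H\res Y=H\cap E(Y)$.

\begin{lemma}\label{states}
\begin{enumerate}
\item If $u,u'$ are adjacent, then they are the only ends of $H(u)\cup H(u')$.
\item If $H$ is a state, so is $H\res Y$, and its ends are the restrictions of the ends of $H$.
\item If $H\subseteq E(X)$ and $H\res Y$ is a state for every finite nonempty $Y$, then $H$ is a state.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $u=(s,f)$ and $u'=(s',f')$, and let $w=(t,g)$ be an end. For all $x,y\in X$, the entry $(v_0=v_0,(x,y),(g(x),g(y)))$ lies in $H(w)$. So $g$ agrees on $\{x,y\}$ with $f$ or with $f'$. It follows that $g=f$ or $g=f'$, say $g=f$.

If $f=f'$, then $s=s'$, so $t\subseteq s$. Otherwise fix $y$ with $f(y)\neq f'(y)$. Given $(\psi,\bar x)\in t$, add a dummy variable for $y$. The corresponding entry of $H(w)$ is not in $H(u')$, so it is in $H(u)$, and hence $(\psi,\bar x)\in s$. In both cases $t\subseteq s$. Diagrams are complete, so $t=s$.

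(2) By (R1), restrictions of adjacent placements are adjacent. Now use (1).

(3) For finite $Y\subseteq Y'$, restriction maps the ends of $H\res Y'$ onto those of $H\res Y$. There are at most two ends, so these maps are bijections for all $Y$ containing some finite $Y_0$. The ends therefore form two coherent families, possibly equal. By the finite character of diagrams, their unions $u,u'$ are placements. They are adjacent by (R1), and $H=H(u)\cup H(u')$.
\end{proof}

\begin{definition}
Let $I$ be a set, possibly empty, and let $H_i$ be a state on $X$ for each $i\in I$. The structure $\langle X,I,(H_i)_{i\in I}\rangle$ has as universe the disjoint union of the set $X$ of \emph{points}, the set $I$ of \emph{observers}, and the set of \emph{flags}
\[\{(i,c):i\in I,\ c\in E(X)\setminus H_i\}.\]
It has unary predicates for $X$ and $I$, and for each pair $(\psi,\bar n)$ a unary predicate for the flags of the form $(i,(\psi,\bar x,\bar n))$. It has unary functions $o$ and $\pi_l$, for $l<\omega$, which send such a flag to $i$ and to $x_l$ respectively, and which are the identity in all other cases. Let $\K$ be the class of isomorphic copies of these structures, ordered by substructure.
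\end{definition}

A flag is determined by its predicate and its function values. So we identify each $M\in\K$ with the structure $\langle X^M,I^M,(H^M_i)\rangle$ on its own points and observers. Then $M\leq N$ if and only if
\[X^M\subseteq X^N,\qquad I^M\subseteq I^N,\qquad H_i^N\res X^M\subseteq H_i^M\ \text{ for all }i\in I^M.\]
The last condition says that every end of $H_i^N$ restricts to an end of $H_i^M$. By Lemma \ref{states}(2), any $N$ can be restricted to a nonempty subset of its points and a subset of its observers, and the result is a submodel.

\begin{lemma}\label{isaec}
$\K$ is an AEC with $\ls=\lambda$, $JEP$ and $NMM$.
\end{lemma}
\begin{proof}
Since the ordering is substructure, only closure under unions and the L\"owenheim--Skolem axiom need proof.

Let $\langle M_\alpha\rangle$ be an increasing chain, with $X$ and $I$ the unions of the points and of the observers. For $i\in I$, let $H_i$ be the set of $c\in E(X)$ such that $(i,c)$ lies in no $M_\alpha$. Fix a finite nonempty $Y\subseteq X$. For large $\alpha$, the sets $H_i^{M_\alpha}\res Y$ form a decreasing sequence of states with intersection $H_i\res Y$. By Lemma \ref{states}(1) a state contains at most three states, so this sequence is eventually constant. Hence $H_i$ is a state by Lemma \ref{states}(3), and the union of the chain is in $\K$.

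Given $A\subseteq N$, restrict $N$ to the points and observers that occur in elements of $A$, adding one point if necessary. This submodel contains $A$ and has size at most $|A|+\lambda$. The vocabulary has size $\lambda$, so $\ls=\lambda$.

Finally, if $H$ is a state on $X\subseteq X'$, there is a state $H'$ on $X'$ with $H'\res X\subseteq H$. To get it, take an end $(s,f)$ of $H$, the zero extension of $s$, and any extension of $f$. So we can add a point to any model, which gives $NMM$. We can also embed two disjoint models into one on the union of their points and observers, which gives $JEP$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gadget}]
We start with (2). Let $|X|=\mu$, and let $M$ be the model with point set $X$ and no observers. For $N\geq M$ and $i\in I^N$, choose an end $(s,f)$ of $H_i^N$, and let $C(i,N)$ be the component of $s\res X$ in $(D(X),R)$. This does not depend on the choice, because the two ends are adjacent.

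If $N\leq N'$, every end of $H_i^{N'}$ restricts to an end of $H_i^N$, so $C(i,N')=C(i,N)$. Isomorphisms over $X$ also preserve $C$. Thus $C(i,N)$ depends only on $\gtp(i/M;N)$. A model with point set $X$ and one observer for each component now realizes at least $\nu(X)>\mu$ types over $M$.

For (1), let $M=\langle X,I,(H_i)\rangle$ have size at most $\mu$. Fix countably infinite sets of new points and new observers. By restricting and renaming, every type in $\gs^{<\omega}(M)$ has the form $\gtp(\bar a/M;N)$, where $N$ has points $X'=X\cup Y$ and observers $I'=I\cup J$, and $Y,J$ are finite subsets of the two fixed sets. There are at most $\mu$ triples $(Y,J,\bar a)$. So we fix one and let $N$ vary.

Let $I_0$ be the finite set consisting of $J$ and the observers of the flags in $\bar a$. Let $m<\omega$ exceed all the numbers in the tuples $\bar n$ of these flags. For $i\in I'$, call a placement $u$ on $X'$ \emph{$i$-admissible} if $H(u)$ contains no entry $c$ such that $(i,c)$ lies in $M$ or in $\bar a$. A family $\bar u=(u_i)_{i\in I'}$ of admissible placements gives a model and a type
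\[N_{\bar u}=\langle X',I',(H(u_i))\rangle\geq M,\qquad q(\bar u)=\gtp(\bar a/M;N_{\bar u}).\]
Every $N$ under consideration is a submodel of some $N_{\bar u}$: choose an end of each of its states. So it suffices to count the types $q(\bar u)$.

Suppose that $\bar u,\bar u'$ are admissible families and that $u_i$ is adjacent to $u_i'$ for every $i$. Then $\langle X',I',(H(u_i)\cup H(u'_i))\rangle$ is a common submodel of $N_{\bar u}$ and $N_{\bar u'}$ containing $M$ and $\bar a$. Hence $q(\bar u)=q(\bar u')$. Since adjacency is reflexive, we obtain:
\begin{itemize}
\item[$(\dagger)$] if for some $n<\omega$ every $u_i$ is joined to $u'_i$ by a path of $i$-admissible placements of length at most $n$, then $q(\bar u)=q(\bar u')$.
\end{itemize}
We use $(\dagger)$ to bring $\bar u$ to a normal form.

\emph{Old observers.} Let $i\in I$. For an end $w$ of $H_i$ and $k\geq m$, let $w^{(k)}$ be the extension of $w$ to $X'$ which gives every point of $Y$ the label $0$ and the number $k$. Let $u_i=(s,f)$. By admissibility, its restriction $w$ to $X$ is an end of $H_i$.

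For each $y\in Y$ in turn, replace the current placement $(s,f)$ by $(s-y,f')$, where $f'$ differs from $f$ exactly at $y$ and $f'(y)\geq m$. The two placements are adjacent by (R2). The new one is $i$-admissible, because each new entry involves $y\notin X$ with a number $\geq m$. In one more step, change the numbers on $Y$ to $m$; this is admissible for the same reason. We reach $w^{(m)}$ in $|Y|+1$ steps.

If $i\notin I_0$ and $w'$ is another end of $H_i$, then $w^{(m)},\,w'^{(m+1)},\,w'^{(m)}$ is an $i$-admissible path, by (R3). So for $i\in I\setminus I_0$ we can reach a placement that does not depend on $u_i$ in at most $|Y|+3$ steps. For $i\in I\cap I_0$ we can reach one of at most two fixed placements.

\emph{New observers.} Let $i\in J$, and write $\underline k$ for the constant function on $X'$ with value $k$. Every placement $(s,\underline k)$ with $k\geq m$ is $i$-admissible, and $u_i=(s,f)$ is adjacent to $(s,\underline m)$. If $s\mathrel Rs'$, then $(s,\underline m),(s',\underline{m+1}),(s',\underline m)$ is a path. So in finitely many steps we reach $(s_0,\underline m)$, where $s_0$ is a fixed representative of the component of $s$.

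Since $J$ is finite, the paths for a given $\bar u$ have bounded length. By $(\dagger)$ there are at most $(2+\nu(X'))^{|I_0|}\leq\mu$ types $q(\bar u)$.
\end{proof}

\section{Lower bound for stability}\label{lower}

\begin{theorem}\label{example}
Let $\delta$ be $\lambda$-describable, and let $\kappa=|V_\delta|$ and $\kappa_0=\min(\kappa,\mm_\lambda)$. There is an AEC $\K$ with $\ls=\lambda$, $JEP$ and $NMM$ such that for all $\mu\geq\lambda$:
\begin{enumerate}
\item if $\mu^\kappa=\mu$, then $\K$ is globally stable in $\mu$, even for types of finite tuples;
\item if $\mu^{\kappa_0}>\mu$, then $\K$ is not stable in $\mu$.
\end{enumerate}
In particular, if $\delta\leq\mm_\lambda$, then $\K$ is stable in $\mu$ if and only if $\mu^\kappa=\mu$, and its first stability cardinal is $2^\kappa$.
\end{theorem}

We prove this after two lemmas about models of set theory. Let $\varphi$ and $p$ describe $\delta$. Let $\fA$ be an expansion by Skolem functions of
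\[(V_\delta,\in,\rho,p,(\xi)_{\xi\leq\lambda}),\qquad\text{where }\rho(x)=V_{\rk(x)}.\]
Its vocabulary $L_0$ has size $\lambda$. Let $T_0$ be its complete theory. Let $\Gamma$ consist of the type $\{x\in\lambda\}\cup\{x\neq\xi:\xi<\lambda\}$ together with, for each $r\subseteq\lambda$, the type
\[\{x\subseteq\lambda\}\cup\{\xi\in x:\xi\in r\}\cup\{\xi\notin x:\xi\in\lambda\setminus r\}\cup\{\theta_r(x)\}.\]
Here $\theta_r(x)$ is $x\notin p$ if $r\in p$, and is $x\in p$ otherwise. Clearly $\fA\in EC(T_0,\Gamma)$.

\begin{definition}
For $b\in\fB\models T_0$, let $b^*=\{c:\fB\models c\in b\}$. A subset of $\fB$ is \emph{coded} if it is $b^*$ for some $b\in\fB$. An element $z\in\fB$ is \emph{standard} if every subset of $\rho(z)^*$ is coded.
\end{definition}

\begin{lemma}\label{bounded}
Every $\fB\in EC(T_0,\Gamma)$ has at most $\kappa$ standard elements.
\end{lemma}
\begin{proof}
Let $\pi$ be the transitive collapse of the well-founded part of $\fB$. As $\pi$ is injective, it suffices to show that $\pi(z)$ is defined and lies in $V_\delta$ for every standard $z$.

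Let $a$ be the rank of $z$ in $\fB$, so that $\rho(z)=\rho(a)$. Every nonempty subset of the transitive set $\rho(a)^*$ is coded, and so has an $\in$-minimal element by foundation in $\fB$. Hence $\rho(a+1)$ lies in the well-founded part. By induction on the ordinals $a'\leq a+1$ of $\fB$ we get $\pi(\rho(a'))=V_{\pi(a')}$. The successor step uses that all subsets of $\rho(a)^*$ are coded. Thus $\pi(z)\in V_{\pi(a)+1}$, and it remains to show that $\pi(a)<\delta$.

Suppose not, and take $a'\leq a$ with $\pi(a')=\delta$. Then $\pi$ maps $\rho(a'+1)^*$ isomorphically onto $V_{\delta+1}$. Since $\fB$ omits the first type of $\Gamma$, we have $\pi(\xi^\fB)=\xi$ for all $\xi\leq\lambda$. So in $\fB$, $a'$ is a limit ordinal above $\lambda$, and $p^\fB\in\rho(a')^*$. Since $\fB$ omits the other types, $\pi(p^\fB)=p$. Therefore $\fB$ satisfies ``there is a limit ordinal $x>\lambda$ such that $\varphi$ holds in $(\rho(x+1),\in,\lambda,p)$''. This sentence is false in $\fA$ by the minimality of $\delta$, a contradiction.
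\end{proof}

The next lemma is the Rabin--Keisler argument.

\begin{lemma}\label{rigid}
Let $\omega\leq\gamma\leq\min(\delta,\mm_\lambda)$ and $V_\gamma\subseteq\fH\preceq\fA$. Let $g:\fH\to\fB\in EC(T_0,\Gamma)$ be an elementary embedding. Then $g(z)$ is standard for every $z\in V_\gamma$.
\end{lemma}
\begin{proof}
Let $B=\rho(z)$. Then $\mathcal P(B)\subseteq V_\gamma\subseteq\fH$ and $|B|<\mm_\lambda$. We show that $g(B)^*=g[B]$. This suffices, because $g(B)=\rho(g(z))$ and each subset $g[Y]$ of $g[B]$ is then coded by $g(Y)$. Let $b\in g(B)^*$.

If $|B|\leq\lambda$, there is an injection $e:B\to\lambda$ in $\fH$. As $\fB$ omits $\Gamma$, we have $g(e)(b)=\xi^\fB$ for some $\xi<\lambda$. By elementarity $\xi$ is in the range of $e$, and $b=g(e^{-1}(\xi))$.

If $|B|>\lambda$, there is an injection $e:B\times\lambda\to B$ in $\fH$. Every function $F:B\to\lambda$ is definable from $e$ and $e[F]\subseteq B$, so it lies in $\fH$. Consider the ultrafilter $U=\{Y\subseteq B:b\in g(Y)^*\}$. For each $F$ we have $g(F)(b)=\xi^\fB$ for some $\xi<\lambda$, so $F^{-1}\{\xi\}\in U$. Hence $U$ is $\lambda^+$-complete. There is no measurable cardinal in the interval $(\lambda,|B|]$, so $U$ is principal. If $\{y\}\in U$, then $b=g(y)$.
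\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
\emph{The system of moves.} Add to $L_0$ a unary predicate $Z$ and a binary predicate $Q$. Add to $T_0$ the axiom that for every $z\in Z$,
\[\forall y\,\big(Q(z,y)\to y\in\rho(z)\big)\ \wedge\ \neg\exists b\,\forall y\,\big(y\in b\leftrightarrow Q(z,y)\big).\]
Then add Skolem functions, obtaining $L$ and $T$. In a model of $T$, all elements of $Z$ are nonstandard. Conversely, a model of $T_0$ expands to a model of $T$ in which $Z$ is the set of all its nonstandard elements.

We apply Section \ref{coding} to $T$ and $\Gamma$, with $0$ the constant for the empty set. A point $x$ is \emph{marked} in a diagram $s$ if $(Z(v_0),x)\in s$. For $s,t\in D(X)$, write $s\to t$ if:
\begin{enumerate}
\item[(a)] $\supp(t)\subseteq\supp(s)$;
\item[(b)] $s$ and $t$ contain the same $L_0$-formulas over $\supp(t)$;
\item[(c)] at most one point of $\supp(s)\setminus\supp(t)$ is not marked in $s$.
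\end{enumerate}
Let $s\mathrel Rt$ mean that $s\to t$ or $t\to s$. The relation $\to$ is preserved by restriction, and each failure of it is witnessed on a finite set. If both $s\to t$ and $t\to s$ fail, one finite set witnesses both failures. This proves (R1). Conditions (R2) and (R3) are immediate.

Let $\K$ be given by Proposition \ref{gadget}. It remains to estimate $\nu(X)$.

\emph{Proof of (1).} Let $|X|\leq\mu=\mu^\kappa$, and let $s$ be the diagram of $h:X\to\fB$. Re-expand $\fB\res L_0$ to a model of $T$ in which $Z$ is the set of all nonstandard elements. Let $s_1$ be the diagram of $h$ in this model. Let $s_2$ be obtained from $s_1$ by changing the labels of all marked points to $0$. Then $s\to s_1\to s_2$, and $|\supp(s_2)|\leq\kappa$ by Lemma \ref{bounded}.

A diagram is determined by its support and the complete type of the labels on the support. So there are at most $\mu^\kappa\cdot2^\kappa=\mu$ diagrams with support of size at most $\kappa$. Hence $\nu(X)\leq\mu$.

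\emph{Proof of (2).} Let $|X|=\mu$ with $\mu^{\kappa_0}>\mu$. Put $\gamma_0=\min(\delta,\mm_\lambda)$, so that $|V_{\gamma_0}|=\kappa_0$. If $\mu\geq\kappa_0$, let $\gamma=\gamma_0$. Otherwise choose $\gamma$ with $\omega\leq\gamma<\gamma_0$ and $|V_\gamma|\leq\mu<|V_{\gamma+1}|$. In both cases $\theta=|V_\gamma|$ satisfies $\theta\leq\mu<\mu^\theta$.

Fix an expansion of $\fA$ to a model of $T$. For each $S\subseteq X$ of size $\theta$, choose a labelling $h_S$ which maps $S$ bijectively onto $V_\gamma\setminus\{\emptyset\}$ and is $0$ elsewhere. Let $s_S$ be its diagram.

\smallskip\noindent\textbf{Claim.} If $t$ is in the component of $s_S$, then $t$ and $s_S$ contain the same $L_0$-formulas over some cofinite $S'\subseteq S$. In particular $S\setminus\supp(t)$ is finite.

\smallskip
We use induction on the length of a path. Suppose that $S'$ works for $t$, so that $S'\subseteq\supp(t)$, and let $t\mathrel Rt'$. If $t'\to t$, then $S'$ works for $t'$ by (b).

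Suppose that $t\to t'$, and let $t$ be the diagram of $h:X\to\fB$. Let $\fH\preceq\fA$ be the Skolem hull of $h_S[S']$. The map $h_S(x)\mapsto h(x)$, for $x\in S'$, extends to an elementary embedding $g:\fH\to\fB\res L_0$.

We check that $V_\gamma\subseteq\fH$. For $z\in V_\gamma$, the symmetric differences $z\triangle\{n\}$, $n<\omega$, are distinct elements of $V_\gamma$. One of them lies in the cofinite set $h_S[S']$, and $z$ is definable from it and $n$.

By Lemma \ref{rigid}, $h(x)$ is standard for every $x\in S'$. So no point of $S'$ is marked in $t$. By (c), $S'\cap\supp(t')$ omits at most one point of $S'$, and by (b) it works for $t'$. This proves the claim.

\smallskip
By the claim, if $s_S$ and $s_{S_1}$ lie in the same component, then $S\triangle S_1$ is finite. There are $\mu^\theta>\mu$ sets $S$, and each is equal modulo finite sets to at most $\mu$ others. Hence $\nu(X)>\mu$.
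\end{proof}

\begin{remark}
These classes fail $AP$. If a state of $M$ has two distinct ends, then the two extensions of $M$ obtained by keeping one end or the other have no amalgam over $M$. When $\kappa_0\geq\han$, they are not $\lambda$-tame either, by Corollary \ref{ubtame}(1).
\end{remark}

We can now put the bounds together.

\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item $\han<\hs(\lambda)\leq\ell(\lambda)$. Moreover, $\hs(\lambda)$ exceeds every $\lambda$-describable ordinal below $\mm_\lambda$.
\item If there is no measurable cardinal above $\lambda$, then $\hs(\lambda)=\ell(\lambda)$.
\item If $\mm=\mm_\lambda<\infty$, then $\hs(\lambda)\geq(2^\mm)^+$.
\item If $\mm=\mm_\lambda$ is strongly compact, then $\hs(\lambda)=(2^\mm)^+<\ell(\lambda)$.
\item For $\lambda$-tame AECs with L\"owenheim--Skolem number $\lambda$, the Hanf number for stability is exactly $\han$.
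\end{enumerate}
All the lower bounds are witnessed by classes with $JEP$ and $NMM$. Items (1)--(3) also hold for the Hanf number defined using global stability.
\end{theorem}
\begin{proof}
\begin{enumerate}
\item The upper bound is Proposition \ref{ubell}. For a $\lambda$-describable $\delta<\mm_\lambda$, Theorem \ref{example} gives a class with first stability cardinal $2^{|V_\delta|}>\delta$. The least beth fixed point $\delta$ above $\lambda$ is such an ordinal. It satisfies $(2^\lambda)^+<\delta$, and so $\han<\beth_\delta=\delta$.
\item This follows from (1) and the definition of $\ell(\lambda)$.
\item Apply Theorem \ref{example} to $\delta=\mm+\omega$, for which $\kappa_0=\mm$. The resulting class is globally stable in $2^{|V_\delta|}$ and is not stable in any $\mu<2^\mm$.
\item Combine (3) with Corollary \ref{ubtame}(2). The strict inequality holds because $(2^\mm)^++\omega$ is $\lambda$-describable.
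\item The upper bound is Corollary \ref{ubtame}(1). The lower bound is Leung's theorem \cite[Proposition 4.1]{leung}: for $\lambda\leq\alpha<(2^\lambda)^+$ there is a stable $(<\aleph_0)$-tame AEC with L\"owenheim--Skolem number $\lambda$, $JEP$ and $NMM$ which is not stable below $\beth_\alpha(\lambda)$.
\end{enumerate}
The last assertion holds because Proposition \ref{ubell} and Theorem \ref{example} cover both notions of stability.
\end{proof}

Magidor \cite{mag} showed that, relative to a strongly compact cardinal, the first measurable cardinal can be strongly compact. So by (4), the hypothesis in (2) cannot be dropped. We leave two questions open.

\begin{ques}
Suppose that $\mm_\lambda$ exists and is not strongly compact. Where does $\hs(\lambda)$ lie between $(2^{\mm_\lambda})^+$ and $\ell(\lambda)$?
\end{ques}

\begin{ques}
Does ZFC prove that the Hanf number for stability of AECs with $AP$ is at least $\han$?
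\end{ques}

\end{document}
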